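\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\sy}{\boldsymbol{\Psi}}
\newcommand{\py}{\boldsymbol{\Phi}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HS}{\mathscr{L}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\Vert #1 \Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

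\title{A Short Construction of Weak and Strong Solutions\\ to Nonlinear SPDEs with Unbounded Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the three existence theorems in Goodair's variational framework for nonlinear SPDEs with unbounded noise. The main step shows, at the level of the basic energy estimate, that the Galerkin approximations are Cauchy in probability. This constructs weak solutions on the given probability space without tightness or the Yamada--Watanabe Theorem, and strong solutions then follow from Fatou's Lemma. Half of the original hypotheses are not needed, and martingale solutions are obtained with no bound on the initial condition.
\end{abstract}

\tableofcontents
\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Transport noise in a fluid equation involves a derivative of the solution, so its coefficient is unbounded on the space in which energy is measured. Goodair \cite{Goodair} developed an abstract theory for such problems and applied it to the Navier--Stokes equations with no-slip and Navier boundary conditions. It concerns the equation
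\begin{equation}\label{spde}
\sy_t=\sy_0+\int_0^t\cA(s,\sy_s)\,ds+\int_0^t\cG(s,\sy_s)\,d\cW_s
\end{equation}
over Hilbert spaces $V\hookrightarrow H\hookrightarrow U$, and has one main result for each of three types of solution. We prove all three.
\begin{itemize}
\item \textbf{Martingale Weak Solutions} satisfy \eqref{spde} in $H^*$ on some probability space. Their existence is \cite[Theorem 2.7]{Goodair} and our Theorem \ref{thm:mart}.
\item \textbf{Weak Solutions} satisfy \eqref{spde} in $H^*$ on the given probability space. Their existence and uniqueness is \cite[Theorem 3.5]{Goodair} and our Theorem \ref{thm:weak}.
\item \textbf{Strong Solutions} satisfy \eqref{spde} in $U$ on the given probability space. Their existence and uniqueness is \cite[Theorem 4.5]{Goodair} and our Theorem \ref{thm:strong}.
\end{itemize}
Our hypotheses are a subset of the original ones: we keep eight of the sixteen inequalities in the assumption sets of \cite{Goodair}. We also remove the requirement $\sy_0\in L^\infty(\Omega;U)$ from the first theorem.

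In \cite{Goodair} each theorem rests on the one before. Two tightness arguments produce a martingale solution for bounded data. The Yamada--Watanabe Theorem and a gluing over initial conditions turn it into a weak solution. To reach a strong solution, a higher order estimate is used to prove Cauchy and equicontinuity properties of the stopped Galerkin approximations. These are fed into an extension of a convergence lemma of Glatt-Holtz and Ziane \cite{GZ}. The same machinery is used again in \cite{GoodairBlowup}.

The obstacle to a direct construction lies in the monotonicity condition \eqref{mono}, whose constant depends on \emph{both} arguments. When it depends on only one, the approximations can be compared with their weak limit under an exponential weight that does not depend on the level of approximation. This is the method of Breckner \cite{Breckner}, Menaldi and Sritharan \cite{MS}, and Liu and R\"ockner \cite{LR}. With a two-sided condition the weight varies along the sequence, and cannot be passed through the weak limit. R\"ockner, Shang and Zhang \cite{RSZ} treat such conditions through tightness, Skorohod's representation and the Yamada--Watanabe Theorem. The last of these can be replaced by the criterion of Gy\"ongy and Krylov \cite{GK}, but the first two remain. Agresti and Veraar \cite{AV} avoid compactness by means of maximal regularity, under structural and Lipschitz hypotheses that are not available here.

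Our observation is that the weight needed to compare two approximations $\sy^m,\sy^n$, including its cut-off, is a product $\theta^m\theta^n$, while the error caused by the projections $\cP_m$ is bilinear. The weighted distance between $\sy^m$ and $\sy^n$ is therefore controlled by a pairing
\[
\inner{\mathbf F_m}{(I-\cP_m)\mathbf Z_n}
\]
of two bounded sequences, the first containing the factor $\theta^m$ and the second the factor $\theta^n$. We take a weak limit of the \emph{weighted} sequence $\mathbf Z_n$, and never have to identify it. Letting $n\to\infty$ and then $m\to\infty$ removes the error, so the approximations are Cauchy in probability. The weights and weak limits come from \cite{Breckner,MS,LR}, and the pairwise comparison from \cite{GZ,Goodair}; see also Krylov \cite{Krylov} in finite dimensions. We have not found this way of combining them in the literature.

The paper is arranged as follows.
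\begin{itemize}
\item Section \ref{sec:prelim} fixes the notation and the framework.
\item Section \ref{sec:mart} constructs the Galerkin system and treats martingale weak solutions. The method is the classical one of compactness \cite{Hopf,FG}. It is short here because we estimate in probability and check tightness only for scalar coordinates.
\item Section \ref{sec:weak} contains the Cauchy argument and treats weak solutions.
\item Section \ref{sec:strong} obtains strong solutions by passing a higher order bound to the limit, a familiar route to regularity (compare \cite{Gess}). Sections \ref{sec:weak} and \ref{sec:strong} use neither Theorem \ref{thm:mart} nor the compactness of $H\hookrightarrow U$.
\item Section \ref{sec:app} proves three known lemmas of stochastic calculus in the form that we need. No result of \cite{Goodair} is used anywhere.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

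\subsection{Elementary Notation}

Fix $T>0$ and let $\lambda$ be Lebesgue measure on $[0,T]$. All Hilbert spaces are real and separable. We write $L^p_T\mathcal Y$ for $L^p([0,T];\mathcal Y)$, and $C_w([0,T];\mathcal Y)$ for the weakly continuous paths in $\mathcal Y$. For a path $\phi$ and spaces $\mathcal Z\hookrightarrow\mathcal Y$ we set
\[
\norm{\phi}_{\mathcal{YZ},t}^2:=\sup_{s\le t}\norm{\phi_s}_{\mathcal Y}^2+\int_0^t\norm{\phi_s}_{\mathcal Z}^2\,ds .
\]
The countable product $\mathcal C:=C([0,T];\R)^{\N}$ is a Polish space. Random variables $\xi_n\ge0$ are \emph{bounded in probability} if $\sup_n\Pb(\xi_n\ge R)\to0$ as $R\to\infty$.

\subsection{Stochastic Framework}

We work on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\Pb)$ satisfying the usual conditions. It carries a cylindrical Brownian motion $\cW$ over a Hilbert space $\mathfrak U$ with orthonormal basis $(e_i)$. We identify $\cW$ with its sequence of scalar Brownian motions $(W^i)\in\mathcal C$. For a progressively measurable $g$ with paths in $L^2_T\mathfrak U$, put $\int g\,d\cW:=\sum_i\int\inner{g}{e_i}_{\mathfrak U}\,dW^i$. Stopping and Doob's inequality give
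\begin{equation}\label{lenglart}
\Pb\Big(\sup_{t\le T}\Big|\int_0^tg\,d\cW\Big|>\varepsilon\Big)\le\frac{\delta}{\varepsilon^2}+\Pb\big(\norm{g}^2_{L^2_T\mathfrak U}\ge\delta\big),\qquad\varepsilon,\delta>0 .
\end{equation}
In particular, if integrands converge in probability in $L^2_T\mathfrak U$, then their integrals converge uniformly in probability. As in \cite[Remark 2.6]{Goodair}, a process is called progressively measurable in a given space if it agrees $\Pb\times\lambda$-a.e.\ with such a process. Identities between processes are meant to hold almost surely, for all $t\in[0,T]$ at once.

\subsection{Functional Framework}

The setting is that of \cite{Goodair}. The Hilbert spaces $V\hookrightarrow H\hookrightarrow U$ are continuously embedded, and the second embedding is compact. There is an orthonormal basis $(a_k)$ of $U$ which lies in $V$ and spans a dense subspace of $H$. The $U$-orthogonal projections $\cP_n$ onto $V_n:=\operatorname{span}\{a_1,\dots,a_n\}$ are assumed to be uniformly bounded on $H$. Consequently
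\begin{equation}\label{proj}
\cP_n\to I\ \text{ strongly on $H$, as well as on $U$}.
\end{equation}
We use the Gelfand triple $H\hookrightarrow U\hookrightarrow H^*$. An unlabelled bracket $\inner{\cdot}{\cdot}$ is the pairing of $H^*$ with $H$, which agrees with $\inner{\cdot}{\cdot}_U$ when both are defined. Let $\HS$ be the space of Hilbert--Schmidt operators from $\mathfrak U$ to $U$. The mappings
\[
\cA:[0,T]\times H\to H^*,\qquad\cG:[0,T]\times H\to\HS
\]
are measurable, and $\cA$ restricts to a measurable mapping $[0,T]\times V\to U$. We write $\cG_i(t,f):=\cG(t,f)e_i$.

In the assumptions, $c,\gamma>0$ and $p\ge0$ are fixed constants, and
\[
K_U(f):=1+\norm f_U^p,\qquad K_U(f,g):=1+\norm f_U^p+\norm g_U^p,\qquad K_V(\psi):=1+\norm\psi_V^p .
\]
The bounded function $c_t$ of \cite{Goodair} has been replaced by an upper bound $c$.

Closed balls of $H$ and $V$ are weakly compact, hence weakly closed in $U$. Thus the norms of $H$ and $V$, extended by $+\infty$, are weakly lower semicontinuous on $U$. By separability it also follows that Borel subsets of $H$ or $V$ are Borel in $U$. Hence a process which is progressively measurable in $U$, and lies in $H$ (or $V$) $\Pb\times\lambda$-a.e., is progressively measurable in $H$ (or $V$).

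\begin{lemma}\label{lem:fatou}
Let $(\mathcal Y,\mathcal Z)$ be $(U,H)$ or $(H,V)$.
\begin{enumerate}
\item[(i)] If $\phi^n\in C([0,T];\mathcal Z)$, $\liminf_n\norm{\phi^n}_{\mathcal{YZ},T}<\infty$ and $\phi^n_t\to\phi_t$ weakly in $U$ for a.e.\ $t$, then $\phi\in L^\infty_T\mathcal Y\cap L^2_T\mathcal Z$.
\item[(ii)] If continuous $\mathcal Z$-valued processes $\py^n$ converge to $\py$ in probability in $L^2_TU$, and the norms $\norm{\py^n}_{\mathcal{YZ},T}$ are bounded in probability, then $\py\in L^\infty_T\mathcal Y\cap L^2_T\mathcal Z$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from lower semicontinuity and Fatou's Lemma. For (ii), pass to a subsequence converging in $U$, $\Pb\times\lambda$-a.e., and put $\xi_n:=\norm{\py^n}_{\mathcal{YZ},T}$. Since $\Pb(\liminf_n\xi_n>R)\le\sup_n\Pb(\xi_n>R)$, part (i) applies almost surely.
\end{proof}

\section{Martingale Weak Solutions}\label{sec:mart}

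\subsection{Assumption Set 1}

The following are required for all $\phi,\psi\in V$, $f\in H$ and $t\in[0,T]$.

\begin{assumption}
\begin{align}
\norm{\cA(t,f)}_{H^*}+\norm{\cG(t,f)}_{\HS}^2&\le cK_U(f)\big[1+\norm f_H^2\big],\label{growth}\\
2\inner{\cA(t,\phi)}{\phi}+\norm{\cG(t,\phi)}_{\HS}^2&\le c\big[1+\norm\phi_U^2\big]-\gamma\norm\phi_H^2.\label{coercive}
\end{align}
\end{assumption}

\begin{assumption}\label{ass:cont}
\begin{align*}
\inner{\cA(t,\phi)-\cA(t,f)}{\psi}&\le cK_V(\psi)\big[1+\norm\phi_H+\norm f_H\big]\norm{\phi-f}_U,\\
\sum_i\inner{\cG_i(t,\phi)-\cG_i(t,f)}{\psi}^2&\le cK_V(\psi)\norm{\phi-f}_U^2 .
\end{align*}
\end{assumption}

Here \eqref{growth} and \eqref{coercive} are the first inequalities of \cite[Assumptions 2.1 and 2.2]{Goodair}, and Assumption \ref{ass:cont} is \cite[Assumption 2.4]{Goodair}. They provide, in turn, the integrability of the coefficients, the energy bound and the passage to the limit.

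\subsection{Definitions and Main Result}

\begin{definition}
A martingale weak solution of \eqref{spde} consists of a filtered probability space, a cylindrical Brownian motion $\tilde\cW$ on it, and a process $\tilde\sy$ with the following properties. The initial value $\tilde\sy_0$ is $\tilde{\mathcal F}_0$-measurable and has the law of $\sy_0$. The process is progressively measurable in $H$, its paths lie almost surely in $L^\infty_TU\cap C_w([0,T];U)\cap L^2_TH$, and $(\tilde\sy,\tilde\cW)$ satisfies \eqref{spde} in $H^*$.
\end{definition}

\begin{theorem}\label{thm:mart}
Under Assumption Set 1, equation \eqref{spde} has a martingale weak solution for every $\mathcal F_0$-measurable $\sy_0:\Omega\to U$.
\end{theorem}

\subsection{The Galerkin System}\label{sub:galerkin}

From now on Assumption Set 1 is in force and $\sy_0:\Omega\to U$ is $\mathcal F_0$-measurable. Define
\[
\alpha_k(t,f):=\inner{\cA(t,f)}{a_k}\in\R,\qquad\beta_k(t,f):=\cG(t,f)^*a_k\in\mathfrak U .
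\]
By \eqref{growth} these are bounded in $t$ at $f=0$. Assumption \ref{ass:cont} with $\psi=\pm a_k$ gives, for $\phi\in V$ and $f\in H$,
\begin{equation}\label{lip}
\begin{aligned}
|\alpha_k(t,\phi)-\alpha_k(t,f)|&\le c_k\big[1+\norm\phi_H+\norm f_H\big]\norm{\phi-f}_U,\\
\norm{\beta_k(t,\phi)-\beta_k(t,f)}_{\mathfrak U}&\le c_k\norm{\phi-f}_U .
\end{aligned}
\end{equation}
For paths $\phi\in L^2_TV$ and $f\in L^2_TH$, the Cauchy--Schwarz inequality then gives
\begin{equation}\label{pathlip}
\norm{\alpha_k(\cdot,\phi)-\alpha_k(\cdot,f)}_{L^1_T\R}+\norm{\beta_k(\cdot,\phi)-\beta_k(\cdot,f)}_{L^2_T\mathfrak U}
\le C_k\big[1+\norm\phi_{L^2_TH}+\norm f_{L^2_TH}\big]\norm{\phi-f}_{L^2_TU}.
\end{equation}
The Galerkin system is the equation $d\sy^n=\cP_n\cA(t,\sy^n)\,dt+\cP_n\cG(t,\sy^n)\,d\cW$ in $V_n$, with $\sy^n_0=\cP_n\sy_0$. In terms of the coordinates $x^{n,k}:=\inner{\sy^n}{a_k}$ it reads
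\begin{equation}\label{galerkin}
x^{n,k}_t=\inner{\sy_0}{a_k}+\int_0^t\alpha_k(s,\sy^n_s)\,ds+\int_0^t\beta_k(s,\sy^n_s)\,d\cW_s,\qquad k\le n .
\end{equation}

\begin{proposition}\label{prop:energy}
The Galerkin system has a unique continuous solution on $[0,T]$, and
\[
\eta(R):=\sup_n\Pb\big(\norm{\sy^n}_{UH,T}^2\ge R\big)\longrightarrow0\quad\text{as }R\to\infty .
\]
\end{proposition}

\begin{proof}
By \eqref{lip} the coefficients are locally Lipschitz on $V_n$, so there is a unique solution up to an explosion time. Let $\sigma$ be the minimum of $T$ and the first time at which $\norm{\sy^n}_U\ge\ell$. By It\^o's formula and \eqref{coercive}, the drift of $X:=1+\norm{\sy^n_{\cdot\wedge\sigma}}_U^2$ is at most $cX_t-\gamma\one_{t<\sigma}\norm{\sy^n_t}_H^2$. Also $X_0\le1+\norm{\sy_0}_U^2$. The Gr\"onwall Lemma \ref{lem:gronwall} shows that $\norm{\sy^n}_{UH,\sigma}$ is bounded in probability, uniformly in $n$ and $\ell$. Letting $\ell\to\infty$ excludes explosion and proves the claim.
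\end{proof}

We set $\tau_n^R:=\inf\{t\in[0,T]:\norm{\sy^n}^2_{UH,t}\ge R\}$, with $\inf\emptyset=\infty$. Then
\begin{equation}\label{stop}
\Pb(\tau_n^R\le T)\le\eta(R),\qquad\norm{\sy^n_t}_U^2<R\ \text{ for }t<\tau_n^R,\qquad\int_0^{T\wedge\tau_n^R}\norm{\sy^n_t}_H^2\,dt\le R .
\end{equation}

\subsection{Tightness}

\begin{proposition}\label{prop:tight}
The sequences $x^n:=(x^{n,k})_{k\in\N}$ have tight laws on $\mathcal C$.
\end{proposition}

\begin{proof}
It is enough to treat one coordinate $k$, and $n\ge k$. Fix $R$ and let $\tau=\tau_n^R$. Before $\tau$, \eqref{lip} with $f=0$ gives $|\alpha_k(t,\sy^n_t)|\le C(1+\norm{\sy^n_t}_H)$ and $\norm{\beta_k(t,\sy^n_t)}_{\mathfrak U}\le C$, with $C$ independent of $n$. By \eqref{stop} and the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities,
\[
\E\big|x^{n,k}_{t\wedge\tau}-x^{n,k}_{s\wedge\tau}\big|^4\le C_{k,R}|t-s|^2 .
\]
The initial value does not depend on $n$, so the stopped coordinates are tight by Kolmogorov's criterion. They differ from $x^{n,k}$ with probability at most $\eta(R)$, which is arbitrarily small.
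\end{proof}

\subsection{Existence of Martingale Weak Solutions}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
By Propositions \ref{prop:energy} and \ref{prop:tight}, the triples $(x^n,\cW,\norm{\sy^n}_{UH,T})$ are tight on $\mathcal C\times\mathcal C\times\R$. The theorems of Prohorov and Skorohod provide, along a subsequence, copies $(\tilde x^n,\tilde\cW^n,\tilde\xi^n)$ on another probability space which converge almost surely to some $(\tilde x,\tilde\cW,\tilde\xi)$. Put $\tilde\sy^n:=\sum_{k\le n}\tilde x^{n,k}a_k$. Almost surely $\norm{\tilde\sy^n}_{UH,T}=\tilde\xi^n$, and this sequence is bounded.

We first argue pathwise. The $\tilde\sy^n_t$ are bounded in $U$ uniformly in $n$ and $t$, and their coordinates converge uniformly. Hence they converge weakly in $U$ to $\tilde\sy_t:=\sum_k\tilde x^k_ta_k$, which is bounded and weakly continuous in $t$. Lemma \ref{lem:fatou}(i) gives $\tilde\sy\in L^2_TH$. Moreover
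\[
\norm{\tilde\sy^n-\tilde\sy}_{L^2_TU}\le\norm{\cP_j(\tilde\sy^n-\tilde\sy)}_{L^2_TU}+\norm{I-\cP_j}_{H\to U}\norm{\tilde\sy^n-\tilde\sy}_{L^2_TH},
\]
and $\norm{I-\cP_j}_{H\to U}\to0$ because $H\hookrightarrow U$ is compact. Letting $n\to\infty$ and then $j\to\infty$ shows that $\tilde\sy^n\to\tilde\sy$ in $L^2_TU$.

Give the new space the usual augmentation of the filtration generated by $(\tilde x,\tilde\cW)$. For each $s$, the path $\cW_{s+\cdot}-\cW_s$ is independent of $(x^n,\cW)|_{[0,s]}$, and independence survives convergence in law. So $\tilde\cW$ is a cylindrical Brownian motion for this filtration. The process $\tilde\sy$ is progressively measurable in $U$, hence in $H$. Its initial value has the law of $\sy_0$, because $\cP_n\sy_0\to\sy_0$.

Finally fix $k$, and define
\[
M^n_t:=\tilde x^{n,k}_t-\tilde x^{n,k}_0-\int_0^t\alpha_k(s,\tilde\sy^n_s)\,ds,\qquad M_t:=\tilde x^k_t-\tilde x^k_0-\int_0^t\alpha_k(s,\tilde\sy_s)\,ds .
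\]
By \eqref{pathlip}, almost surely
\[
\big(\beta_k(\cdot,\tilde\sy^n),\tilde\cW^n,M^n\big)\longrightarrow\big(\beta_k(\cdot,\tilde\sy),\tilde\cW,M\big)\quad\text{in }L^2_T\mathfrak U\times\mathcal C\times C([0,T];\R).
\]
By \eqref{galerkin}, for $n\ge k$ the left side has the law of $\big(\beta_k(\cdot,\sy^n),\cW,\int_0^\cdot\beta_k(s,\sy^n_s)\,d\cW_s\big)$. Lemma \ref{lem:integral} now gives $M=\int_0^\cdot\beta_k(s,\tilde\sy_s)\,d\tilde\cW_s$, which is \eqref{spde} tested against $a_k$. All terms of \eqref{spde} are defined in $H^*$ by \eqref{growth}, and the $a_k$ span a dense subspace of $H$. Hence \eqref{spde} holds.
\end{proof}

\section{Weak Solutions}\label{sec:weak}

\subsection{Assumption Set 2}

The following are required for all $f,g\in H$ and $t\in[0,T]$.

\begin{assumption}
\begin{equation}\label{growth2}
\norm{\cA(t,f)}_{H^*}^2\le cK_U(f)\big[1+\norm f_H^2\big].
\end{equation}
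\end{assumption}

\begin{assumption}
\begin{multline}\label{mono}
2\inner{\cA(t,f)-\cA(t,g)}{f-g}+\norm{\cG(t,f)-\cG(t,g)}_{\HS}^2\\
\le cK_U(f,g)\big[1+\norm f_H^2+\norm g_H^2\big]\norm{f-g}_U^2-\gamma\norm{f-g}_H^2 .
\end{multline}
\end{assumption}

These are \cite[Assumption 3.1]{Goodair} and the first inequality of \cite[Assumption 3.2]{Goodair}.

\subsection{Definitions and Results}

\begin{definition}
A weak solution of \eqref{spde} is a process $\sy$ on the given probability space which is progressively measurable in $H$, has paths in $C([0,T];U)\cap L^2_TH$ almost surely, and satisfies \eqref{spde} in $H^*$. It is unique if every weak solution is indistinguishable from it.
\end{definition}

\begin{theorem}\label{thm:weak}
Under Assumption Sets 1 and 2, equation \eqref{spde} has a unique weak solution $\sy$ for every $\mathcal F_0$-measurable $\sy_0:\Omega\to U$. Moreover $\sy^n\to\sy$ in probability in $L^2_TH$.
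\end{theorem}

\subsection{The Cauchy Property}

\begin{proposition}\label{prop:cauchy}
Under Assumption Sets 1 and 2, the sequence $(\sy^n)$ is Cauchy in probability in $L^2_TH$.
\end{proposition}

\begin{proof}
Fix $R>0$. Abbreviate $\tau_n:=\tau_n^R$, $\cA^n_t:=\cA(t,\sy^n_t)$, $\cG^n_t:=\cG(t,\sy^n_t)$ and $\cQ_m:=I-\cP_m$. Choose $L$ such that $cK_U(f,g)\le L$ whenever $\norm f_U^2,\norm g_U^2\le R$, and define
\[
\rho^n_t:=L\big(1+\norm{\sy^n_t}_H^2\big),\qquad\theta^n_t:=\one_{t<\tau_n}\exp\Big(-\int_0^t\rho^n_s\,ds\Big).
\]
By \eqref{growth}, \eqref{growth2} and \eqref{stop} there is a constant $C_R$ such that, for all $n$,
\begin{equation}\label{bounded}
\int_0^{T\wedge\tau_n}\Big(\norm{\sy^n_t}_H^2+\norm{\cA^n_t}_{H^*}^2+\norm{\cG^n_t}_{\HS}^2\Big)dt\le C_R\quad\text{almost surely}.
\end{equation}

\emph{Step 1: the weighted distance.} Let $m\le n$ and $w:=\sy^n-\sy^m$. Since $\cP_nw=w$, $\cQ_mw=\cQ_m\sy^n$ and $\cP_m\cP_n=\cP_m$,
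\begin{align*}
\inner{\cP_n\cA^n-\cP_m\cA^m}{w}&=\inner{\cA^n-\cA^m}{w}+\inner{\cA^m}{\cQ_m\sy^n},\\
\norm{\cP_n\cG^n-\cP_m\cG^m}_{\HS}^2&\le\norm{\cG^n}_{\HS}^2+\norm{\cG^m}_{\HS}^2-2\inner{\cG^m}{\cP_m\cG^n}_{\HS}\\
&=\norm{\cG^n-\cG^m}_{\HS}^2+2\inner{\cG^m}{\cQ_m\cG^n}_{\HS}.
\end{align*}
By It\^o's formula and \eqref{mono}, before $\tau:=T\wedge\tau_m\wedge\tau_n$ the drift of $\norm w_U^2$ is therefore at most
\[
(\rho^m+\rho^n)\norm w_U^2-\gamma\norm w_H^2+2e^{m,n},\qquad e^{m,n}:=\inner{\cA^m}{\cQ_m\sy^n}+\inner{\cG^m}{\cQ_m\cG^n}_{\HS}.
\]
On the event $\{\tau>0\}$, apply the product rule on $[0,\tau]$ to $\exp\big(-\int_0^t(\rho^m_s+\rho^n_s)\,ds\big)\norm{w_t}_U^2$ and discard the nonnegative terminal value. This gives
\[
\gamma\int_0^T\theta^m_t\theta^n_t\norm{w_t}_H^2\,dt\le\one_{\tau>0}\norm{w_0}_U^2+2\int_0^T\theta^m_t\theta^n_te^{m,n}_t\,dt+2\int_0^T\theta^m_t\theta^n_t(\cP_n\cG^n_t-\cP_m\cG^m_t)^*w_t\,d\cW_t,
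\]
and on $\{\tau=0\}$ every term vanishes. The stochastic integral has bounded quadratic variation by \eqref{stop} and \eqref{bounded}, so its mean is zero. Also $w_0=\cQ_m\cP_n\sy_0=\cP_n\cQ_m\sy_0$, and $\norm{\cP_n\sy_0}_U^2<R$ when $\tau>0$. Hence
\begin{equation}\label{key}
\gamma D_{m,n}\le\E\big(R\wedge\norm{\cQ_m\sy_0}_U^2\big)+2\,\E\int_0^T\theta^m_t\theta^n_te^{m,n}_t\,dt,
\end{equation}
where $D_{m,n}:=\E\int_0^T\theta^m_t\theta^n_t\norm{\sy^n_t-\sy^m_t}_H^2\,dt$.

\emph{Step 2: separating $m$ from $n$.} Consider the Hilbert space $\mathbb H:=L^2(\Omega\times[0,T];H\times\HS)$ and its dual $\mathbb H^*=L^2(\Omega\times[0,T];H^*\times\HS)$. By \eqref{bounded}, the sequences
\[
\mathbf Z_n:=\theta^n(\sy^n,\cG^n)\in\mathbb H,\qquad\mathbf F_m:=\theta^m(\cA^m,\cG^m)\in\mathbb H^*
\]
have norm at most $C_R^{1/2}$. Acting pointwise on both components, $\cQ_m$ is a bounded operator on $\mathbb H$. It tends to zero strongly, by \eqref{proj} and dominated convergence. The last expectation in \eqref{key} is exactly $\inner{\mathbf F_m}{\cQ_m\mathbf Z_n}_{\mathbb H^*\times\mathbb H}$.

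Choose a subsequence $\mathbf Z_{n_j}$ converging weakly in $\mathbb H$ to some $\mathbf Z$. For every fixed $m$ the pairing converges to $\inner{\mathbf F_m}{\cQ_m\mathbf Z}_{\mathbb H^*\times\mathbb H}$, so
\begin{equation}\label{double}
\gamma\limsup_{j\to\infty}D_{m,n_j}\le\E\big(R\wedge\norm{\cQ_m\sy_0}_U^2\big)+2C_R^{1/2}\norm{\cQ_m\mathbf Z}_{\mathbb H}.
\end{equation}
The right side tends to zero as $m\to\infty$.

\emph{Step 3: removing the weights.} The metric $d(\py,\py'):=\E\big(1\wedge\norm{\py-\py'}_{L^2_TH}\big)$ induces convergence in probability. On $\{\tau_m\wedge\tau_n>T\}$ we have $\theta^m\theta^n\ge e^{-2L(T+R)}$ throughout $[0,T]$. Therefore
\[
d(\sy^m,\sy^n)\le2\eta(R)+e^{L(T+R)}D_{m,n}^{1/2}.
\]
In the inequality $d(\sy^m,\sy^{m'})\le d(\sy^m,\sy^{n_j})+d(\sy^{m'},\sy^{n_j})$, let $j\to\infty$ and then $m,m'\to\infty$. By \eqref{double},
\[
\limsup_{m,m'\to\infty}d(\sy^m,\sy^{m'})\le4\eta(R).
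\]
The left side does not depend on $R$, and $\eta(R)\to0$ by Proposition \ref{prop:energy}.
\end{proof}

\subsection{Existence and Uniqueness of Weak Solutions}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
Let $\py$ be the limit in probability given by Proposition \ref{prop:cauchy}. A subsequence converges in $H$, $\Pb\times\lambda$-a.e., so $\py$ is progressively measurable in $H$. Its paths lie in $L^\infty_TU\cap L^2_TH$ by Proposition \ref{prop:energy} and Lemma \ref{lem:fatou}(ii). By \eqref{growth} and \eqref{growth2}, $\cA(\cdot,\py)\in L^2_TH^*$ and $\cG(\cdot,\py)\in L^2_T\HS$ almost surely, so we may define in $H^*$
\[
\sy_t:=\sy_0+\int_0^t\cA(s,\py_s)\,ds+\int_0^t\cG(s,\py_s)\,d\cW_s .
\]
By \eqref{pathlip} and \eqref{lenglart}, the right side of \eqref{galerkin} converges uniformly in probability to $\inner{\sy}{a_k}$. The left side converges in probability in $L^2_T\R$ to $\inner{\py}{a_k}$. Hence $\sy=\py$ holds $\Pb\times\lambda$-a.e., and $\sy$ satisfies \eqref{spde}. It is continuous in $U$ by Lemma \ref{lem:ito}, so it is a weak solution.

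If $\sy'$ is another weak solution, then Lemma \ref{lem:ito} applies to $\sy-\sy'$, again by \eqref{growth} and \eqref{growth2}. By \eqref{mono}, the drift of $X:=\norm{\sy-\sy'}_U^2$ is at most $\rho X$, where
\[
\rho:=cK_U(\sy,\sy')\big[1+\norm{\sy}_H^2+\norm{\sy'}_H^2\big]
\]
has integrable paths. Since $X_0=0$, Lemma \ref{lem:gronwall} gives $X\equiv0$.
\end{proof}

\section{Strong Solutions}\label{sec:strong}

\subsection{Assumption Set 3}

The following are required for all $\phi\in V$, $n\in\N$, $\phi^n\in V_n$ and $t\in[0,T]$.

\begin{assumption}
\begin{equation}\label{growth3}
\norm{\cA(t,\phi)}_U^2\le cK_U(\phi)\big[1+\norm\phi_H^4+\norm\phi_V^2\big].
\end{equation}
\end{assumption}

\begin{assumption}
\begin{equation}\label{coercive3}
2\inner{\cP_n\cA(t,\phi^n)}{\phi^n}_H+\sum_i\norm{\cP_n\cG_i(t,\phi^n)}_H^2\le cK_U(\phi^n)\big[1+\norm{\phi^n}_H^4\big]-\gamma\norm{\phi^n}_V^2 .
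\end{equation}
\end{assumption}

These are the drift part of \cite[Assumption 4.1]{Goodair} and the first inequality of \cite[Assumption 4.2]{Goodair}. The auxiliary space $\bar H$ of \cite{Goodair}, and the rate of convergence of $\cP_n$ assumed there, are not needed.

\subsection{Definitions and Results}

\begin{definition}
A strong solution of \eqref{spde} is a process $\sy$ on the given probability space which is progressively measurable in $V$, has paths in $L^\infty_TH\cap L^2_TV$ almost surely, and satisfies \eqref{spde} in $U$. It is unique if every strong solution is indistinguishable from it.
\end{definition}

\begin{theorem}\label{thm:strong}
Under Assumption Sets 1, 2 and 3, equation \eqref{spde} has a unique strong solution for every $\mathcal F_0$-measurable $\sy_0:\Omega\to H$.
\end{theorem}

\subsection{Existence and Uniqueness of Strong Solutions}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
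Apply It\^o's formula in $V_n$ with the inner product of $H$. By \eqref{coercive3}, the drift of $X^n:=1+\norm{\sy^n}_H^2$ is at most
\[
\rho^nX^n-\gamma\norm{\sy^n}_V^2,\qquad\text{where now }\ \rho^n:=cK_U(\sy^n)\big[1+\norm{\sy^n}_H^2\big].
\]
The integrals $\int_0^T\rho^n_t\,dt$ are bounded in probability by Proposition \ref{prop:energy}. So are the $X^n_0$, because the $\cP_n$ are uniformly bounded on $H$. By Lemma \ref{lem:gronwall}, the norms $\norm{\sy^n}_{HV,T}$ are bounded in probability.

The $\sy^n$ converge to the weak solution $\sy$ of Theorem \ref{thm:weak}. Lemma \ref{lem:fatou}(ii) therefore gives $\sy\in L^\infty_TH\cap L^2_TV$ almost surely. In particular $\sy$ is progressively measurable in $V$. By \eqref{growth3} we have $\cA(\cdot,\sy)\in L^2_TU$ almost surely, so \eqref{spde} holds in $U$ and $\sy$ is a strong solution.

Any strong solution is continuous in $U$, by \eqref{spde}, and is thus a weak solution. Uniqueness follows from Theorem \ref{thm:weak}.
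\end{proof}

\section{Appendix}\label{sec:app}

The three lemmas below are known, and we include their proofs to keep the paper self-contained.

\subsection{A Stochastic Gr\"onwall Lemma}

Tail estimates of this type are given by Geiss \cite{Geiss} and in \cite[Lemma A.1]{AV}; see also Scheutzow \cite{Scheutzow}.

\begin{lemma}\label{lem:gronwall}
Let $X_t=X_0+\int_0^tb_s\,ds+M_t$ be nonnegative and adapted, where $M$ is a continuous local martingale with $M_0=0$. Suppose that $b\le\rho X-Y$, where $b,\rho,Y$ are progressively measurable with integrable paths and $\rho,Y\ge0$. Then for all $a,r,\ell>0$,
\[
\Pb\Big(\sup_{t\le T}X_t+\int_0^TY_t\,dt>\ell\Big)\le\frac{2ae^r}{\ell}+\Pb(X_0>a)+\Pb\Big(\int_0^T\rho_t\,dt>r\Big).
\]
In particular, for a family of such processes, $\sup_tX_t+\int_0^TY_t\,dt$ is bounded in probability whenever $X_0$ and $\int_0^T\rho_t\,dt$ are. If $X_0=0$, then $X\equiv0$.
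\end{lemma}

\begin{proof}
With $\theta_t:=\exp(-\int_0^t\rho_s\,ds)$, the product rule gives
\[
0\le\theta_tX_t+\int_0^t\theta_sY_s\,ds\le N_t:=X_0+\int_0^t\theta_s\,dM_s .
\]
So $\one_{X_0\le a}N$ is a nonnegative local martingale with initial value at most $a$. It is thus a supermartingale, and its supremum exceeds $u>0$ with probability at most $a/u$. On $\{\int_0^T\rho_t\,dt\le r\}$ we have $\sup_tX_t+\int_0^TY_t\,dt\le2e^r\sup_tN_t$, which proves the estimate. For the last claim, let $a\to0$ and then $r\to\infty$.
\end{proof}

\subsection{The Energy Identity}

This is the It\^o formula of Pardoux \cite{Pardoux} and of Krylov and Rozovskii \cite{KR}. Property \eqref{proj} allows a quick proof.

\begin{lemma}\label{lem:ito}
Let $\sy_0:\Omega\to U$ be $\mathcal F_0$-measurable. Let $\py,F,B$ be progressively measurable with paths in $L^2_TH$, $L^2_TH^*$ and $L^2_T\HS$ respectively. Suppose that the $H^*$-valued process $\sy_t:=\sy_0+\int_0^tF_s\,ds+\int_0^tB_s\,d\cW_s$ equals $\py$, $\Pb\times\lambda$-a.e. Then $\sy\in C([0,T];U)$ almost surely, and
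\[
\norm{\sy_t}_U^2=\norm{\sy_0}_U^2+\int_0^t\big(2\inner{F_s}{\py_s}+\norm{B_s}_{\HS}^2\big)ds+2\int_0^tB_s^*\sy_s\,d\cW_s .
\]
\end{lemma}

\begin{proof}
Extend $\cP_n$ to $H^*$ by $\cP_nf:=\sum_{k\le n}\inner{f}{a_k}a_k$. For $\Pi=\cP_n$ or $\Pi=\cP_n-\cP_m$ with $m\le n$, the finite dimensional It\^o formula gives
\begin{equation}\label{finiteito}
\norm{\Pi\sy_t}_U^2=\norm{\Pi\sy_0}_U^2+\int_0^t\big(2\inner{F_s}{\Pi\py_s}+\norm{\Pi B_s}_{\HS}^2\big)ds+2\int_0^t(\Pi B_s)^*\Pi\sy_s\,d\cW_s .
\end{equation}
Take $\Pi=\cP_n-\cP_m$ and let $m,n\to\infty$. By \eqref{proj} and dominated convergence, the first two terms on the right tend to zero uniformly in $t$, almost surely. Let $\sigma$ be the minimum of $T$ and the first time at which $\norm{\Pi\sy}_U\ge1$. Up to $\sigma$, the last term has quadratic variation at most $4\norm{\Pi B}^2_{L^2_T\HS}$, which tends to zero. By \eqref{lenglart},
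\[
1\wedge\sup_{t\le T}\norm{\Pi\sy_t}_U\le\sup_{t\le\sigma}\norm{\Pi\sy_t}_U\longrightarrow0\quad\text{in probability}.
\]
Thus $(\cP_n\sy)$ converges in probability in $C([0,T];U)$. The limit has the same coordinates as $\sy$, so it equals $\sy$. Now take $\Pi=\cP_n$ in \eqref{finiteito} and let $n\to\infty$.
\end{proof}

\subsection{Limits of Stochastic Integrals}

The last lemma is needed only for Theorem \ref{thm:mart}. Results of this kind go back to Skorohod; compare \cite[Lemma 3.1]{GK} and \cite[Lemma 2.1]{DGT}.

\begin{lemma}\label{lem:integral}
Let $g^n$ be progressively measurable with paths in $L^2_T\mathfrak U$, and suppose that $(g^n,\cW,\int_0^\cdot g^n\,d\cW)$ converges in law to $(g,\tilde\cW,M)$ on $L^2_T\mathfrak U\times\mathcal C\times C([0,T];\R)$. Suppose that the limit is defined on a filtered probability space, with measure $\tilde\Pb$, for which $\tilde\cW$ is a cylindrical Brownian motion and $g$ is progressively measurable. Then $M=\int_0^\cdot g\,d\tilde\cW$.
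\end{lemma}

\begin{proof}
Divide $[0,T]$ into $j$ equal intervals. For $h\in L^2_T\mathfrak U$, let $S_jh$ vanish on the first interval. On each later interval, let it be the average of $h$ over the preceding one, projected onto $\operatorname{span}\{e_1,\dots,e_j\}$. The $S_j$ are contractions which preserve progressive measurability and converge strongly to the identity. The integral $I_j(h,\cW):=\int_0^\cdot S_jh\,d\cW$ is a finite sum, and defines a continuous map $L^2_T\mathfrak U\times\mathcal C\to C([0,T];\R)$.

Apply \eqref{lenglart} to $g^n-S_jg^n$ and let $n\to\infty$. The event on the left of \eqref{lenglart} is an open condition on the triple, and the event on the right is a closed one. So the Portmanteau Theorem gives
\[
\tilde\Pb\Big(\sup_{t\le T}|M_t-I_j(g,\tilde\cW)_t|>\varepsilon\Big)\le\frac{\delta}{\varepsilon^2}+\tilde\Pb\big(\norm{g-S_jg}_{L^2_T\mathfrak U}^2\ge\delta\big).
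\]
Letting $j\to\infty$ and then $\delta\to0$ shows that $I_j(g,\tilde\cW)\to M$ uniformly in probability. By \eqref{lenglart}, the same sequence converges to $\int_0^\cdot g\,d\tilde\cW$.
\end{proof}

\end{document}
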